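\documentclass[10pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[a4paper, total={6in, 8.6in}]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}{Example}[section]
\newtheorem{Assumption}{Assumption}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\eps}{\epsilon}
\newcommand{\tr}{\operatorname{tr}}

\title{A stationary measure for the real GOY shell model with an arbitrarily long undamped inertial range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the Gledzer--Ohkitani--Yamada (GOY) shell model of turbulence with $N$ real amplitudes and the standard parameters. White noise acts on the first two shells, and only the last two shells need be damped. For every $N$ we prove that there is a unique stationary measure, that it attracts all initial conditions exponentially fast, and that it integrates $\exp(\gamma|x|^{3/2})$ for some $\gamma>0$. This solves the problem of degenerate damping for this model. The proof rescales the equation at high energy and rests on two facts about the limiting conservative system. First, a solution that never excites the last shell is constant. We show this by combining a variant of Bott's vanishing theorem with a $2$-adic argument. Second, every nonzero undamped equilibrium is linearly unstable. As applications, we obtain the exact law for the third moments across the inertial range, and we show that one damped shell is not enough.
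\end{abstract}

\maketitle

\section{Introduction}

Many finite-dimensional models of a randomly stirred fluid have the form
\begin{equation}\label{eqn:sde}
dx_t=B(x_t)\,dt-Ax_t\,dt+\sigma\,dW_t,\qquad x_0=x\in\RR^N,
\end{equation}
where $B$ is a quadratic vector field with $\langle x,B(x)\rangle=0$, the matrix $A$ is positive semidefinite, and $W$ is a standard Brownian motion. It\^o's formula gives the energy balance
\begin{equation}\label{eqn:balance}
\E|x_t|^2+2\,\E\int_0^t\langle x_s,Ax_s\rangle\,ds=|x|^2+t\tr(\sigma\sigma^T).
\end{equation}
If $A$ is invertible, a stationary measure exists by \eqref{eqn:balance} and the Krylov--Bogoliubov argument. In the usual picture of turbulence, however, forcing and damping are separated by a long \emph{inertial range} of modes on which neither acts. Then \eqref{eqn:balance} says nothing about most coordinates. A stationary measure can exist only if the nonlinearity carries energy across the whole range.

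The problem of deciding whether it does so goes back to discussions of Majda \cite{Maj} and of Elgindi, Hu and \v{S}ver\'ak \cite{EHS}. It was studied systematically by Bedrossian and Liss \cite{BL}, with shell models among the main examples. Their criteria apply to the Sabra model with two undamped shells, to Lorenz '96 with two undamped modes, and to a Galerkin Navier--Stokes system with $\dim\ker A=4$. Low-dimensional examples were treated earlier in \cite{FGH, Wil}.

For large kernels, Bedrossian, Blumenthal, Callis and Liss \cite{BBCL} obtain a stationary measure with all polynomial moments when $B$ is \emph{generic} in a class of Euler-type nonlinearities and $\dim\ker A<2N/3$. Shell models are sparse and do not satisfy their hypotheses (see Example~\ref{ex:equilibria}). A bounded number of damped modes is known to suffice if the dynamics is changed, either by random splitting, as in Herzog and Mattingly \cite{HM}, or by resampling $B$ at random times \cite{BBCL}. There is also a well-developed theory for the dyadic model; see \cite{FGV}. In that model a single excited shell feeds the next one directly and phase volume is not preserved, so the obstacles below do not arise.

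Here we treat the shell model introduced by Gledzer \cite{Gle},
\begin{equation}\label{eqn:B}
B_n(x)=k_{n+1}x_{n+1}x_{n+2}-\delta k_nx_{n-1}x_{n+1}-(1-\delta)k_{n-1}x_{n-2}x_{n-1},\qquad 1\le n\le N,
\end{equation}
where $k_n=2^n$ and $x_n=0$ for $n\notin\{1,\dots,N\}$. The standard value for three-dimensional turbulence is $\delta=1/2$ \cite{OY}. The field \eqref{eqn:B} is the restriction of both the complex GOY model \cite{OY} and the Sabra model \cite{Sabra} to purely imaginary amplitudes. We prove that, for every $N$, damping the last two shells gives a unique and exponentially mixing stationary measure. To our knowledge, this is the first such result for one of the classical volume-preserving models, with its nonlinearity unchanged, in which the dimension is arbitrary and the number of damped modes is bounded.

The proof starts, as in \cite{BL, BBCL}, from the behavior at high energy and small times. If $|x|=\eps^{-1}$, then $y_s=\eps x_{\eps s}$ solves
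\begin{equation}\label{eqn:rescaled}
dy_s=B(y_s)\,ds-\eps Ay_s\,ds+\eps^{3/2}\sigma\,d\widetilde W_s,\qquad |y_0|=1,
\end{equation}
for another Brownian motion $\widetilde W$. Energy can therefore accumulate only near solutions of $\dot y=B(y)$ that never leave $\ker A$. One has to find all of these and show that a very small noise drives the process away from them.

Finding them is the main difficulty. Repeated differentiation of the constraint $y_N=0$ produces a branching family of overdetermined equations, and for some values of $\delta$ these do have periodic solutions (see Example~\ref{ex:periodic}). We pass instead to the complex Zariski closure of an orbit. An argument modeled on Bott's vanishing theorem \cite{Bott} shows that, if the orbit is not constant, its closure contains points at which $B$ is asymptotically radial. Such points give a solution of a purely algebraic recursion, which we exclude using a $2$-adic valuation. Only equilibria remain. They form a large set, but a single trace identity shows that all of them are unstable.

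Section~\ref{sec:setup} contains the main results, and Section~\ref{sec:examples} gives two examples of undamped motions. Section~\ref{sec:noise} collects estimates for \eqref{eqn:rescaled} and the associated control system. We use them in Section~\ref{sec:proof} to deduce the main theorem from two deterministic statements, which are proved in Section~\ref{sec:det}. Section~\ref{sec:app} treats the energy flux and the least number of damped shells.

\section{Setting, Notation and Main Results}\label{sec:setup}

\subsection{The model}
From now on $B$ is given by \eqref{eqn:B}, $N\geq4$, $A=\operatorname{diag}(a_1,\dots,a_N)$ with all $a_n\ge0$, and $\sigma=\operatorname{diag}(\sigma_1,\dots,\sigma_N)$.

\begin{Assumption}\label{assump}
The parameters satisfy the following conditions.
\begin{itemize}
\item[(i)] Either $\delta=1/2$, or $\delta$ is a transcendental number in $(1/2,3/4)$.
\item[(ii)] $a_{N-1}>0$ and $a_N>0$.
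\item[(iii)] $\sigma_1\neq0$ and $\sigma_2\neq0$.
\end{itemize}
\end{Assumption}

Set $\Pi_j(x)=k_jx_{j-1}x_jx_{j+1}$, which vanishes unless $2\le j\le N-1$. With $B_n=0$ for $n\notin\{1,\dots,N\}$, we have for all $n\in\ZZ$
\begin{equation}\label{eqn:flux}
x_nB_n=\Pi_{n+1}-\delta\Pi_n-(1-\delta)\Pi_{n-1},\qquad x_n\Pi_{n+2}=2x_{n+3}\Pi_{n+1}.
\end{equation}
By the first identity, the flow $\varphi_s$ of $B$ conserves the energy $|x|^2$ and the helicity $\sum_nh_nx_n^2$, where $h_n=(\delta-1)^{-n}$. It also preserves volume, since $\partial_nB_n=0$. For $1\le n\le N-2$, with $e_0=0$,
\begin{equation}\label{eqn:bracket}
[e_n,[e_{n+1},B]]=\partial_n\partial_{n+1}B=k_ne_{n-1}-(1-\delta)k_{n+1}e_{n+2}.
\end{equation}
Hence the Lie algebra generated by $B,e_1,e_2$ contains every $e_n$. The same holds with $B(x)-Ax$ in place of $B(x)$.

\subsection{The rescaled flow}
For $\eps\in[0,1]$ and a continuous path $w$ in $\RR^N$ with $w_0=0$, let $y_s=\Phi^\eps_s(y,w)$ solve
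\[
y_s=y+\int_0^s\big(B(y_r)-\eps Ay_r\big)\,dr+\sigma w_s .
\]
Since $\langle y,B(y)\rangle=0$,
\begin{equation}\label{eqn:apriori}
\Big|\frac{d}{ds}|y_s-\sigma w_s|^2\Big|\le C(|w_s|+\eps)(1+|y_s|^2),
\end{equation}
so the solution is global. The solution of \eqref{eqn:sde} is $x_t=\Phi^1_t(x,W)$, and
\begin{equation}\label{eqn:scaling}
\eps\,\Phi^1_{\eps s}(x,w)=\Phi^\eps_s(\eps x,\eps w_{\eps\,\cdot}).
\end{equation}
We write $P_t(x,\cdot)$ for the law of $x_t$ and $|S|$ for the Lebesgue measure of a set $S$. The constants $c,C>0$ may change from line to line and may depend on $N,\delta,A,\sigma$.

\subsection{Statement of the main results}

\begin{Theorem}\label{thm:main}
Suppose that Assumption~\ref{assump} holds. Then \eqref{eqn:sde} has a unique stationary probability measure $\mu$, and $\mu$ has a smooth density. Moreover, there are $\gamma,c,C>0$ such that:
\begin{itemize}
\item[(i)] $\int\exp(\gamma|x|^{3/2})\,\mu(dx)<\infty$;
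\item[(ii)] $\|P_t(x,\cdot)-\mu\|_{TV}\le C\exp(\gamma|x|^{3/2})\,e^{-ct}$ for all $x\in\RR^N$ and $t\ge0$.
\end{itemize}
\end{Theorem}

No relation between the sizes of $A$ and $\sigma$ is needed. The theorem rests on the next two results, which concern $B$ alone.

\begin{Theorem}\label{thm:uc}
Suppose that Assumption~\ref{assump}(i) holds. If a solution of $\dot y=B(y)$ has its $N$-th coordinate equal to zero on an interval of positive length, then the solution is constant.
\end{Theorem}

\begin{Lemma}\label{lem:trace}
Let $1/2\le\delta<3/4$. If $y\in\RR^N\setminus\{0\}$ and $y_{N-1}=y_N=0$, then $DB(y)$ has an eigenvalue with positive real part.
\end{Lemma}

\begin{Remark}
The amplitudes are real throughout. Our proof of Theorem~\ref{thm:uc} does not extend to complex amplitudes, and we make no claim about the complex GOY and Sabra models. We also do not control the dependence of the constants on $N$.
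\end{Remark}

\section{Examples of undamped motions}\label{sec:examples}

In this section only the last two shells are damped.

\begin{Example}[Equilibria]\label{ex:equilibria}
Each term of \eqref{eqn:B} is a product of two amplitudes whose indices differ by $1$ or $2$. So every vector whose nonzero entries are at least three shells apart is an equilibrium. In particular, $\ker A$ contains linear spaces of equilibria of dimension about $N/3$. The criterion of \cite{BBCL} requires all undamped orbits to lie on the coordinate axes, and so it fails for every $N\ge6$.
\end{Example}

\begin{Example}[A periodic orbit]\label{ex:periodic}
Let $\delta=1/4$ and $N\ge8$. Take any solution of $\dot y_1=4y_2$, $\dot y_2=-13y_1$, and put
\[
y_3=1,\qquad y_4=-\tfrac32y_1,\qquad y_5=0,\qquad y_6=-\tfrac32,\qquad y_n=0\quad(n\ge7).
\]
Substitution in \eqref{eqn:B} shows that $\dot y=B(y)$. This orbit is periodic and stays in $\ker A$. Thus Theorem~\ref{thm:uc} depends on the values of the coefficients, and not only on their signs and the pattern of interactions.
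\end{Example}

\section{Controls and Small Noise Estimates}\label{sec:noise}

Throughout this section and the next, Assumption~\ref{assump} is in force. The first lemma is a standard consequence of the bracket condition. The proof is a form of Bismut's argument \cite{Bis}.

\begin{Lemma}\label{lem:regular}
For every $y\in\RR^N$ there is a smooth path $w$ such that the derivative of $\Phi^0_1(y,\cdot)$ at $w$, restricted to smooth directions, is onto $\RR^N$.
\end{Lemma}

\begin{proof}
The derivative depends continuously on $w$ in the uniform norm, so it suffices to find a continuous $w$. By the law of the iterated logarithm, we may take a Brownian path $w$ such that, for every rational $s\in[0,1)$, the quotient
\[
(w_{s+h}-w_s)/\sqrt{2h\log\log h^{-1}}
\]
stays bounded as $h\downarrow0$ and has the closed unit ball as its set of limit points.

Let $y_s=\Phi^0_s(y,w)$ and suppose that the derivative is not onto. Then there is a nonzero solution of $\dot q_s=-DB(y_s)^Tq_s$ with $\sigma^Tq_s=0$ on $[0,1]$. Let $\mathcal V$ be the space of polynomial vector fields $X$ such that $\langle q_s,X(y_s)\rangle=0$ on $[0,1]$. It contains $e_1$ and $e_2$.

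Let $X\in\mathcal V$. Both $q$ and $y-\sigma w$ are $C^1$, so at rational $s$
\[
\langle q_s,DX(y_s)\sigma(w_{s+h}-w_s)\rangle=O(h\log\log h^{-1}).
\]
By the choice of $w$ and continuity in $s$, we get $\partial_nX\in\mathcal V$ whenever $\sigma_n\ne0$. Iterating, we find that $\langle q_s,X(y_s+\sigma u)\rangle=0$ for all $u\in\RR^N$. Take $u=w_r-w_s$ and differentiate in $s$ at $s=r$. This gives $[B,X]\in\mathcal V$.

The polynomial fields $Z$ with $[Z,\mathcal V]\subset\mathcal V$ thus form a Lie algebra containing $B,e_1,e_2$, and hence every $e_n$. By \eqref{eqn:bracket} and induction, every $e_n$ lies in $\mathcal V$. So $q=0$, a contradiction.
\end{proof}

As in \cite{BBCL}, we will combine a polynomial smoothing estimate with exponential instability. These are the next two lemmas.

\begin{Lemma}\label{lem:spread}
For every $b>0$ there are $M,\eps_0>0$ such that, for $|y|=1$, $0<\eps<\eps_0$ and every Borel set $S\subset\RR^N$,
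\[
\PP\{\Phi^\eps_1(y,\eps^{3/2}W)\in S\}\le\eps^b+\eps^{-M}|S|.
\]
\end{Lemma}

\begin{proof}
By compactness it suffices to treat $y$ near a fixed unit vector $y_*$. Choose smooth paths $g_1,\dots,g_m$, orthonormal in the Cameron--Martin space, whose span contains the path given by Lemma~\ref{lem:regular} and $N$ directions that its derivative maps to a basis. For $u\in\RR^m$ put
\[
F(u)=\Phi_1^\eps\Big(y,\,w+\sum_ju_jg_j\Big),\qquad J(u)=\det(\partial_{u_1}F,\dots,\partial_{u_N}F).
\]
These functions are real analytic in $u$, and their $u$-derivatives are jointly continuous in $(u,y,\eps,w)$.

After relabeling the $g_j$, the function $J$ is not identically zero when $(y,\eps,w)=(y_*,0,0)$. So $\partial_e^kJ(0)\ne0$ there, for some $k\ge0$ and some unit vector $e$. Hence there are a cube $I=[-r,r]^m$ and a neighborhood $\mathcal N$ of $(y_*,0,0)$ such that, on $I\times\mathcal N$, we have $|\partial_e^kJ|\ge c$ and the first two $u$-derivatives of $F$ are bounded. We work with parameters in $\mathcal N$.

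If $k\geq1$ and $|f^{(k)}|\ge c$ on an interval, then $|\{|f|\le t\}|\le C_k(t/c)^{1/k}$; see \cite{CCW}. Applying this on lines parallel to $e$ gives
\[
|\{u\in I:|J(u)|\le t\}|\le Ct^{1/(k+1)},\qquad 0<t<1,
\]
and this bound is trivial when $k=0$.

Next fix $u_{N+1},\dots,u_m$ and divide $[-r,r]^N$ into at most $Ct^{-N}$ cubes of side at most $c't$. At a point where $|J|>t$, the inverse of the Jacobian matrix in $(u_1,\dots,u_N)$ has norm at most $C/t$. So, if $c'$ is small, $F$ is injective on each cube containing such a point. The change of variables formula now yields
\[
|\{u\in I:F(u)\in S\}|\le Ct^{1/(k+1)}+Ct^{-N-1}|S|.
\]

Finally write $W=\sum_j\xi_jg_j+W'$, where $\xi$ is a standard Gaussian vector independent of $W'$. Outside an event of probability at most $Ce^{-1/\eps}$, we have $\eps^{3/2}\xi\in I$ and $(y,\eps,\eps^{3/2}W')\in\mathcal N$. The density of $\eps^{3/2}\xi$ is at most $\eps^{-3m/2}$. Conditioning on $W'$ and taking $t$ to be a large power of $\eps$ proves the lemma.
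\end{proof}

\begin{Lemma}\label{lem:trap}
Suppose that $DB(p)$ has an eigenvalue with positive real part. There are $r,c,C>0$ such that, for all $\eps<r$, all paths $w$ and all $T>0$,
\[
\big|\{y:\ |\Phi^\eps_s(y,w)-p|\le r\text{ for all }s\le T\}\big|\le Ce^{-cT}.
\]
\end{Lemma}

\begin{proof}
Let $L=DB(p)$ and split $\RR^N=E_+\oplus E_-$ according to the eigenvalues with positive and nonpositive real part. Choose $\lambda>0$ and an inner product, used only in this proof, for which the splitting is orthogonal, $\langle L\xi,\xi\rangle\ge4\lambda|\xi|^2$ on $E_+$, and $\langle L\xi,\xi\rangle\le\lambda|\xi|^2$ on $E_-$.

If $r$ is small, the difference $\xi$ of two trajectories starting in the set satisfies $|\dot\xi-L\xi|\le\lambda|\xi|$ on $[0,T]$. Hence $\kappa=|\xi_+|^2-|\xi_-|^2$ obeys
\[
\dot\kappa\ge6\lambda|\xi_+|^2-4\lambda|\xi_-|^2\ge4\lambda\kappa .
\]
If $\xi(0)\in E_+$, then $|\xi(0)|^2\le e^{-4\lambda T}\kappa(T)\le Ce^{-4\lambda T}$. So each slice of the set parallel to $E_+$ has diameter at most $Ce^{-2\lambda T}$. The set is bounded, and Fubini's theorem finishes the proof.
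\end{proof}

\begin{Lemma}\label{lem:minor}
For every compact $\mathcal K\subset\RR^N$ there are $c,r>0$ such that $P_1(x,S)\ge c|S|$ for all $x\in\mathcal K$ and all Borel sets $S\subset\{|y|<r\}$.
\end{Lemma}

\begin{proof}
We use the following classical fact \cite[Chapter 8]{AS}. If a smooth complete vector field $B$ has a dense set of recurrent points, and $B$ and the columns of $\sigma$ generate a Lie algebra of full rank everywhere, then $\dot y=B(y)+\sigma u$ can be steered between any two points by a piecewise constant control. The hypotheses hold by Poincar\'e recurrence and \eqref{eqn:bracket}.

Start at $0$, use the path from Lemma~\ref{lem:regular} on $[0,1]$, and then steer back to $0$. This gives a time $T$ and a Lipschitz path at which $\Phi_T^0(0,\cdot)$ vanishes and has surjective derivative. By the implicit function theorem, $\Phi_T^\eps(y,\cdot)$ also has such a path when $y$ and $\eps$ are small.

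Given $x$, choose $\eps<1/T$ so small that this applies to $y=\eps x$. Undo the scaling \eqref{eqn:scaling} and keep the path constant after time $\eps T$. We obtain a Lipschitz path $w$ with $\Phi^1_1(x,w)=0$, and orthonormal Cameron--Martin directions $g_1,\dots,g_N$ that the derivative at $w$ maps to a basis.

Decompose $W=\sum_j\xi_jg_j+W'$ and $w=\sum_ju_j^*g_j+w'$ orthogonally. Then $w'$ lies in the support of $W'$. By the inverse function theorem there is $r>0$ such that, for all $(\tilde x,\tilde w)$ near $(x,w')$, the map
\[
u\mapsto\Phi_1^1\Big(\tilde x,\tilde w+\sum_ju_jg_j\Big)
\]
sends an open subset of $\{|u-u^*|<1\}$ diffeomorphically onto $\{|y|<r\}$, with uniformly bounded Jacobian. Conditioning on $W'$ gives the claim for initial points near $x$. A finite cover of $\mathcal K$ completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

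In this section we assume Theorem~\ref{thm:uc} and Lemma~\ref{lem:trace}. Let
\[
D_t=\int_0^t\langle x_s,Ax_s\rangle\,ds .
\]

\begin{Proposition}\label{prop:diss}
For every $b>0$ there are $K,R_0>0$ such that, if $|x|=R\ge R_0$ and $\tau=KR^{-1}\log R$, then
\[
\PP_x\{D_\tau<R^{3/4}\}\le R^{-b}.
\]
\end{Proposition}

\begin{proof}
The function
\[
G(y)=\int_0^1\langle\varphi_s(y),A\varphi_s(y)\rangle\,ds
\]
is real analytic. If $G(y)=0$, then $y_{N-1}=y_N=0$, and $B(y)=0$ by Theorem~\ref{thm:uc}. The \L ojasiewicz inequality \cite[Theorem 6.4]{BM} therefore gives $q\geq1$ such that
\begin{equation}\label{eqn:loj}
|B(y)|^q\le C\,G(y)\qquad\text{for }|y|\le2 .
\end{equation}
By Lemma~\ref{lem:trace}, we may apply Lemma~\ref{lem:trap} at every point of the compact set $\{|y|=1,\ G(y)=0\}$. Cover this set by finitely many balls $\{|y-p_i|<r_i/2\}$, where $r_i$ is the radius that Lemma~\ref{lem:trap} gives at $p_i$. On the rest of the unit sphere, $G$ is bounded below by a positive constant.

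Put $\eps=1/R$ and $T=K\log R$. Let $w=\eps^{3/2}W$ and $y_s=\Phi^\eps_s(\eps x,w)$. By \eqref{eqn:scaling}, $D_\tau$ has the law of $R\int_0^T\langle y_s,Ay_s\rangle\,ds$. Since $\PP\{\sup_{s\le T}|w_s|>\eps\}\le Ce^{-c/(\eps T)}$, it suffices to bound the probability of
\[
\Omega_\eps=\Big\{\sup_{s\le T}|w_s|\le\eps,\quad\int_0^T\langle y_s,Ay_s\rangle\,ds<\eps^{1/4}\Big\}.
\]

Work on $\Omega_\eps$, with $\eps$ small depending on $K$. By \eqref{eqn:apriori}, $|y_s|\le2$ for $s\le T$. By Gronwall's inequality, $|y_{s+r}-\varphi_r(y_s)|\le C\eps$ for $s\le T-1$ and $r\le1$. Thus $G(y_s)\le C\eps^{1/4}$ for $s\le T-1$, and \eqref{eqn:loj} gives
\[
\sup_{s\le T-1}|y_s-y_0|\le CT\eps^{1/(4q)}.
\]
The right side tends to zero with $\eps$. So either $\Omega_\eps$ is empty, or the deterministic point $y_0$ satisfies $|y_0-p_i|<r_i/2$ for some $i$, and then $|y_s-p_i|\le r_i$ on $\Omega_\eps$ for all $s\le T-1$.

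In the second case, on $\Omega_\eps$ the position at time $1$ belongs to the set of Lemma~\ref{lem:trap} for the point $p_i$, the path $w_{1+\cdot}-w_1$ and the time $T-2$. This random set is independent of the position at time $1$, and its measure is at most $C\eps^{cK}$. Lemma~\ref{lem:spread}, with $b+1$ in place of $b$, gives
\[
\PP(\Omega_\eps)\le\eps^{b+1}+C\eps^{cK-M}.
\]
Here $c$ and $M$ do not depend on $K$, so we may take $K=(M+b+1)/c$.
\end{proof}

\begin{Proposition}\label{prop:drift}
There are $\gamma,C>0$ such that $V(x)=\exp(\gamma|x|^{3/2})$ satisfies
\[
P_1V(x)\le\frac{C\,V(x)}{1+|x|}\qquad\text{for all }x\in\RR^N .
\]
\end{Proposition}

\begin{proof}
Let $\Sigma=\sum_n\sigma_n^2$. By It\^o's formula,
\[
|x_t|^2=|x|^2+\Sigma t-2D_t+2M_t,\qquad M_t=\int_0^t\langle x_s,\sigma\,dW_s\rangle,\qquad d\langle M\rangle_t\le\Sigma|x_t|^2dt .
\]
Let $t\le1$ and $0<\eta\le1/(4\Sigma)$, and put $\beta_s=\eta/(1-2\Sigma\eta(t-s))\in[\eta,2\eta]$. Since $\dot\beta=-2\Sigma\beta^2$, the process $\exp(\beta_s|x_s|^2-2\eta\Sigma s)$ is a supermartingale on $[0,t]$. Hence
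\begin{equation}\label{eqn:gauss}
\E_x\exp(\eta|x_t|^2)\le\exp\big(2\eta(|x|^2+\Sigma)\big).
\end{equation}

Take $K$ from Proposition~\ref{prop:diss} with $b=12$. Let $|x|=R$ be large, and put $\tau=KR^{-1}\log R$ and $\theta=\frac34\gamma R^{-1/2}$. Concavity of $u\mapsto u^{3/4}$ gives
\begin{equation}\label{eqn:tangent}
V(x_t)\le V(x)\,e^{\theta(|x_t|^2-R^2)}\le C\,V(x)\,e^{2\theta M_t}e^{-2\theta D_t},\qquad t\le\tau .
\end{equation}
For small $\gamma$, the Cauchy--Schwarz inequality, Jensen's inequality and \eqref{eqn:gauss} give
\[
\E_xe^{4\theta M_t}\le\big(\E_xe^{32\theta^2\langle M\rangle_t}\big)^{1/2}\le\exp\big(32\theta^2\Sigma t(R^2+\Sigma)\big)\le e^{C_1\gamma^2Rt},
\]
where $C_1$ depends only on $\Sigma$. Fix $\gamma$ so small that also $C_1\gamma^2K\le1$. The right side is then at most $R$ for $t\le\tau$.

By \eqref{eqn:gauss} with $\eta=1/(4\Sigma R^2)$, we have $\E_x(1+|x_\tau|)^4\le CR^4$. By Proposition~\ref{prop:diss},
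\[
\E_xe^{-8\theta D_\tau}\le R^{-12}+e^{-6\gamma R^{1/4}} .
\]
Let $U(x)=(1+|x|)V(x)$. H\"older's inequality with exponents $2,4,4$ in \eqref{eqn:tangent} gives $P_\tau U(x)\le CR^{-3/2}V(x)$. So there is $R_1\ge1$ such that $\tau(x):=K|x|^{-1}\log|x|$ lies in $(0,1)$ and
\begin{equation}\label{eqn:onestep}
P_{\tau(x)}U(x)\le\frac{V(x)}{1+|x|}\le\frac14U(x)\qquad\text{for }|x|\ge R_1 .
\end{equation}
Set $\tau(x)=1$ for $|x|<R_1$. By \eqref{eqn:gauss} and \eqref{eqn:tangent}, $P_tV(x)\le CU(x)$ for all $x$ and all $t\le\tau(x)$.

This proves the claim for $|x|<R_1$, so let $|x|\ge R_1$. Define stopping times by $t_0=0$ and $t_{j+1}=t_j+\tau(x_{t_j})$. They tend to infinity because the paths are locally bounded, and $t_1<1$. Decomposing according to the index $j$ with $t_j<1\le t_{j+1}$, the strong Markov property gives
\[
P_1V(x)\le C\sum_{j\ge1}\E_x\big[U(x_{t_j});\,t_j<1\big].
\]
On the event $\{t_j<1\}$ we have $|x_{t_{j-1}}|\ge R_1$. By \eqref{eqn:onestep}, the $j$-th term is therefore at most $4^{1-j}V(x)/(1+|x|)$.
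\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:drift} implies $P_1V\le\frac12V+C$, and Lemma~\ref{lem:minor} gives a minorization on every sublevel set of $V$. These are the hypotheses of Harris' theorem \cite{HaM}. It gives a unique $P_1$-invariant probability measure $\mu$, which satisfies (i), and satisfies (ii) at integer times. Each $\mu P_t$ is also $P_1$-invariant, so $\mu$ is stationary. Since $P_t$ contracts total variation, (ii) holds at all times. The density is smooth by \eqref{eqn:bracket} and H\"ormander's theorem \cite{Hor}.
\end{proof}

\section{Proof of Theorem~\ref{thm:uc} and Lemma~\ref{lem:trace}}\label{sec:det}

We begin with a general fact about homogeneous vector fields. It is known that an invariant subvariety of a foliation by curves of projective space meets the singular set; see Coutinho and Pereira \cite{CP}. That does not help here, because $\ker A$ is full of equilibria. We need a version that keeps track of the direction of the field where the field vanishes. The proof is Bott's argument \cite{Bott}, carried out on the graph of this direction.

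\begin{Proposition}\label{prop:bott}
Let $F$ be a homogeneous polynomial vector field on $\CC^N$, and let $Y\neq\{0\}$ be an irreducible algebraic cone. Suppose that $F$ is tangent to $Y$ at its smooth points and does not vanish identically on $Y$. Then there are $p\in Y\setminus\{0\}$, points $z^i\in Y$ and numbers $c_i\in\CC\setminus\{0\}$ such that
\[
z^i\to p\qquad\text{and}\qquad F(z^i)/c_i\to p .
\]
\end{Proposition}

\begin{proof}
Let $X\subset\mathbb P^{N-1}$ be the projective variety of $Y$, and let $m=\dim X$. If $m=0$, then $Y$ is a line and the claim is clear. Suppose $m\ge1$, and let $\Gamma\subset\mathbb P^{N-1}\times\mathbb P^{N-1}$ be the closure of
\[
\{([z],[F(z)]):z\in Y\setminus\{0\},\ F(z)\ne0\}.
\]
The Euclidean and Zariski closures agree, and the first projection $\Gamma\to X$ is birational. We must show that $\Gamma$ meets the diagonal $\Delta$. Suppose that it does not.

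Let $\langle\cdot,\cdot\rangle$ be the Hermitian product, linear in the first argument. For $([z],[w])\notin\Delta$, let $q=z-\langle z,w\rangle w/|w|^2$, which is nonzero. Given a local holomorphic lift $z$ of the first coordinate, define the smooth $(1,0)$-forms
\[
\theta=\frac{\langle dz,q\rangle}{|q|^2},\qquad\theta_0=\frac{\langle dz,z\rangle}{|z|^2}.
\]
Replacing $z$ by $fz$, with $f$ holomorphic and nonvanishing, adds $df/f$ to both. Hence $d\theta$, $d\theta_0$ and $\theta-\theta_0$ are globally defined off $\Delta$. Moreover, $d\theta_0$ is a nonzero multiple of the Fubini--Study form of the first factor. Stokes' theorem for compact analytic varieties \cite[Chapter 0, \S2]{GH} gives
\begin{equation}\label{eqn:degree}
\int_\Gamma(d\theta)^m=\int_\Gamma(d\theta_0)^m=\int_X(d\theta_0)^m\ne0 .
\end{equation}

Now identify the set of smooth points of $X$ where $F\neq0$ with a Zariski open subset of $\Gamma$. There, tangency gives locally
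\[
F(z)=dz(\xi)+az
\]
for a holomorphic vector field $\xi$ on $X$ and a holomorphic function $a$. The field $\xi$ has no zeros, since $\Gamma$ misses $\Delta$. From $\langle F(z),q\rangle=0$ and $\langle z,q\rangle=|q|^2$ we get $\theta(\xi)=-a$.

Choose holomorphic coordinates $\zeta$ with $\xi=\partial/\partial\zeta_1$. Then $\theta=\sum_j\theta_j\,d\zeta_j$ with $\theta_1$ holomorphic, so $\bar\partial\theta$ does not involve $d\zeta_1$ and $(\bar\partial\theta)^m=0$. The form $(d\theta)^m$ has type $(m,m)$, while $\partial\theta$ has type $(2,0)$. Therefore $(d\theta)^m=(\bar\partial\theta)^m=0$, which contradicts \eqref{eqn:degree}.
\end{proof}

The next lemma is the arithmetic step. Extending the $2$-adic valuation beyond the rationals is a device familiar from Monsky's theorem \cite{Mon}.

\begin{Lemma}\label{lem:adic}
Suppose that Assumption~\ref{assump}(i) holds. Let $(p_n)_{n\in\ZZ}$ and $(S_n)_{n\in\ZZ}$ be finitely supported complex sequences, with $p_n=0$ for $n\le0$ and $S_n=0$ for $n\le1$. Suppose that for all $n$
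\begin{equation}\label{eqn:rec}
p_n^2=S_{n+1}-\delta S_n-(1-\delta)S_{n-1},\qquad p_nS_{n+2}=2p_{n+3}S_{n+1},\qquad p_np_{n+1}p_{n+2}=0 .
\end{equation}
Then $p=0$.
\end{Lemma}

\begin{proof}
Extend the $2$-adic valuation from $\mathbf Q$ to $\CC$. To do so, assign to a polynomial in a transcendence basis the least valuation of its coefficients, and then extend to the algebraic closure. We get $v:\CC\to\RR\cup\{\infty\}$, infinite only at $0$, with
\[
v(2)=1,\qquad v(ab)=v(a)+v(b),\qquad v(a+b)\ge\min\{v(a),v(b)\}.
\]
Equality holds in the last relation if $v(a)\ne v(b)$. If $\delta$ is transcendental, we include it in the basis, so that $v(\delta)=v(1-\delta)=0$. Suppose $p\ne0$, and note that \eqref{eqn:rec} is invariant under $(p,S)\mapsto(cp,c^2S)$.

\emph{Case 1: $\delta$ is transcendental.} Scale so that $\min_nv(p_n)=0$, and let $l$ be the least index with $v(p_l)=0$. By the first relation, all $v(S_j)\ge0$, with $v(S_j)>0$ for $j\le l$ and $v(S_{l+1})=0$. The second relation gives $v(S_{l+2})>0$, and then the first gives $v(p_{l+1})=0$. In the same way $v(S_{l+3})>0$, and then $v(p_{l+2})=0$. This contradicts the third relation.

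\emph{Case 2: $\delta=1/2$.} Put $P_n=2^{n/2}p_n$ and $T_n=2^{n-1}S_n$. The first two relations become
\begin{align}
P_n^2&=T_{n+1}-T_n-2T_{n-1},\label{eqn:r1}\\
P_nT_{n+2}&=\sqrt2\,P_{n+3}T_{n+1}.\label{eqn:r2}
\end{align}
Let $\omega_l=\min_{n\ge l}v(P_n^2)$. Call an index $l$ \emph{good} if
\[
\omega_l<\infty,\qquad v(T_l)>\omega_l,\qquad v(T_{l-1})\ge\omega_l .
\]
The index $1$ is good because $T_0=T_1=0$. Since $p$ has finite support, there is a largest good index $l$. Scale so that $\omega_l=0$.

If $v(P_l)>0$, then $\omega_{l+1}=0$ and \eqref{eqn:r1} gives $v(T_{l+1})>0$. The index $l+1$ would then be good. So $v(P_l)=0$, and \eqref{eqn:r1} gives $v(T_{l+1})=0$. By \eqref{eqn:r2} with $n=l$,
\begin{equation}\label{eqn:r3}
v(T_{l+2})=\tfrac12+v(P_{l+3})>0 .
\end{equation}
Now \eqref{eqn:r1} with $n=l+1$ gives $v(P_{l+1})=0$. The third relation in \eqref{eqn:rec} forces $P_{l+2}=0$. So \eqref{eqn:r1} with $n=l+2$ and \eqref{eqn:r2} with $n=l+1$ give
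\[
v(T_{l+3}-T_{l+2})=v(2T_{l+1})=1,\qquad v(T_{l+3})\ge\tfrac12+v(T_{l+2}).
\]
It follows that $v(T_{l+2})=1$ and $v(T_{l+3})\ge3/2$. By \eqref{eqn:r3}, $v(P_{l+3}^2)=1$, so $\omega_{l+3}\le1$. Thus $l+3$ is good, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uc}]
Let $y(t)$ be a nonconstant solution whose $N$-th coordinate vanishes on an interval. The solution is real analytic on $\RR$, so this coordinate vanishes for all $t$. Let $Y\subset\{z_N=0\}$ be the Zariski closure in $\CC^N$ of
\[
\{c\,y(t):c\in\CC,\ t\in\RR\}.
\]
It is a cone. It is irreducible because the analytic functions of $(c,t)$ form an integral domain. If a homogeneous polynomial $f$ vanishes on $Y$, then $(B\cdot\nabla f)(y(t))=\frac{d}{dt}f(y(t))=0$, so the homogeneous polynomial $B\cdot\nabla f$ also vanishes on $Y$. Hence $B$ is tangent to $Y$, and it is not identically zero there. Let $p,z^i,c_i$ be given by Proposition~\ref{prop:bott}.

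Since $B(z^i)\to B(p)$ and $B(z^i)/c_i\to p\neq0$, the numbers $c_i$ converge to some $c$ with $B(p)=cp$. We claim that $c=0$. Let $m\le N-1$ be the largest index with $p_m\ne0$. Then
\[
0=cp_{m+1}=B_{m+1}(p)=-(1-\delta)k_mp_{m-1}p_m,
\]
so $p_{m-1}=0$. Every term of $B_m(p)$ now vanishes, and $cp_m=B_m(p)$ gives $c=0$.

We have $z_n^iB_n(z^i)/c_i\to p_n^2$ for every $n$, and $\Pi_j=0$ for $j\ge N$. By the first identity in \eqref{eqn:flux} and downward induction on $j$, the limits
\[
S_j=\lim_{i\to\infty}\Pi_j(z^i)/c_i
\]
exist. They vanish unless $2\le j\le N-1$. Dividing both identities in \eqref{eqn:flux} by $c_i$ and passing to the limit gives the first two relations in \eqref{eqn:rec}. The third holds because $\Pi_j(p)=cS_j=0$. Lemma~\ref{lem:adic} now gives $p=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:trace}]
Let $L=DB(y)$ and $g_n=k_ny_n$. The diagonal of $L$ vanishes, and $L_{nl}=0$ for $|n-l|>2$. From \eqref{eqn:B},
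\begin{align*}
L_{n,n+1}L_{n+1,n}&=4\delta(1-\delta)g_{n-1}^2+(\delta^2+\delta-1)g_{n-1}g_{n+2}-\tfrac\delta4g_{n+2}^2,&&1\le n\le N-1,\\
L_{n,n+2}L_{n+2,n}&=-(1-\delta)g_{n+1}^2,&&1\le n\le N-2 .
\end{align*}
The sum of all these products is $\frac12\tr L^2$. Because $g_{N-1}=g_N=0$, the terms $g_{n-1}^2$ in the first line add up to $|g|^2$. By the Cauchy--Schwarz inequality, $\frac12\tr L^2\ge c(\delta)|g|^2$, where
\begin{align*}
c(\delta)&=4\delta(1-\delta)-\tfrac\delta4-(1-\delta)-|\delta^2+\delta-1|\\
&=\min\big\{-3\delta^2+\tfrac{23}4\delta-2,\ 5\delta(\tfrac34-\delta)\big\}.
\end{align*}
The first entry of the minimum equals $1/8$ at $\delta=1/2$ and increases on $[1/2,3/4]$. Hence $c(\delta)>0$ and $\tr L^2>0$.

If no eigenvalue had positive real part, then $\tr L=0$ would force all eigenvalues to be purely imaginary. This would give $\tr L^2\le0$.
\end{proof}

\section{Application: The energy flux and the least number of damped shells}\label{sec:app}

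In this section $\delta=1/2$, $\sigma_1\sigma_2\ne0$ and $\sigma_n=0$ for $n\ge3$. We write $\mathcal L$ for the generator of \eqref{eqn:sde}.

The shell model analogue of Kolmogorov's four-fifths law is a well-known consequence of stationarity; see \cite{PBCFV, Sabra}. Theorem~\ref{thm:main} supplies the stationary state and the moments that this computation assumes, in a setting where the inertial range has no damping at all.

\begin{Corollary}
Suppose that exactly the last two shells are damped. Then, for $2\le j\le N-1$,
\[
-k_j\int x_{j-1}x_jx_{j+1}\,\mu(dx)=\frac{\sigma_1^2+\sigma_2^2}{3}+\Big(-\frac12\Big)^{j-2}\,\frac{\sigma_1^2-2\sigma_2^2}{6}.
\]
\end{Corollary}

\begin{proof}
By Theorem~\ref{thm:main}(i), $\int\mathcal Lf\,d\mu=0$ for every polynomial $f$. Take $f=\sum_{n\le j}x_n^2$ with $j\le N-2$, and put $m_j=-\int\Pi_j\,d\mu$. By \eqref{eqn:flux},
\[
m_{j+1}+\tfrac12m_j=\tfrac12\sum_{n\le j}\sigma_n^2,\qquad m_1=0 .
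\]
The stated formula solves this recursion.
\end{proof}

Finally, conservation of helicity shows that the number of damped shells in Theorem~\ref{thm:main} cannot be reduced.

\begin{Proposition}
If at most one of $a_1,\dots,a_N$ is nonzero, then \eqref{eqn:sde} has no stationary probability measure.
\end{Proposition}

\begin{proof}
Suppose that $\mu$ is stationary and that $a_n=0$ for $n\ne l$. Then $\int\mathcal Lf\,d\mu=0$ for every smooth $f$ that is constant outside a compact set.

First take $f=\chi(|x|^2)$, where $\chi$ is concave, $\chi'=1$ on $[0,R]$ and $\chi'=0$ on $[2R,\infty)$. Letting $R\to\infty$ shows that $a_lx_l^2$ is $\mu$-integrable.

Next let $Q=\sum_n(h_n-h_l)x_n^2$ and $f=Q\,\psi(|x|^2/R)$, where $\psi$ is a smooth cutoff equal to $1$ near $0$. The flow of $B$ conserves $f$, so $|\mathcal Lf|\le C(1+a_lx_l^2)$ uniformly in $R\ge1$. Dominated convergence gives
\[
0=\int\mathcal LQ\,d\mu=(h_1-h_l)\sigma_1^2+(h_2-h_l)\sigma_2^2,\qquad h_n=(-2)^n .
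\]
If $l\le2$, exactly one of the two terms on the right is nonzero. If $l\ge3$, both are nonzero and have the same sign. Each case is a contradiction.
\end{proof}

\end{document}
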